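\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Gp}{\mathfrak p}
\newcommand{\Gm}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{center}
{\large Class groups of orders, up to genus theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3in}

\noindent
{\bf Abstract.}
The class group of an order, like a Selmer group, differs from an ideal class
group by a change of finitely many local conditions. It is easy to prescribe
one primary part of such a group, and hard to prescribe all of them together.
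We prove unconditionally that every finite abelian group, after multiplication
by an elementary abelian 2-group, is the class group of infinitely many orders
of degree 7. In particular every finite abelian group is a principal genus.
Two fixed number fields suffice, and one suffices for the corresponding
statement about ray class groups. We also prove that no finite set of fields
suffices if the 2-group is left out.

\section{Introduction}

It is an old question which finite abelian groups are class groups of rings of
algebraic integers. For the $\ell$-primary part at a single prime $\ell$ the
answer is known: all $\ell$-groups occur. The difficulty is that a construction
designed for one prime leaves the others uncontrolled. In this paper we control
all primes at once for orders in number fields, apart from a factor of
exponent 2 which, as in Gauss's genus theory, is forced on us.

Schaefer \cite{Sc} compared the Selmer group of an isogeny with a class group
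by viewing both inside one cohomology group, where they are cut out by local
conditions that agree at almost all primes. The quotient of either by their
intersection injects into a product of local groups. This gives a bound, and to
go further one must know the image. We take up that problem for the
coefficients $\Q/\Z$. The Selmer groups are then dual to ray class groups and
to class groups of orders. The image is the annihilator of the global units,
which play the part of the Mordell--Weil group.

For an order $R$ in a number field, let $\Cl(R)$ be the group of invertible
ideals modulo principal ideals. Let $K_{29}$ and $K_{49}$ be the cyclic fields
of degree 7 with conductors 29 and 49. Our main result,
theorem~\ref{main}, says that for every finite abelian group $A$ and every
sufficiently large $k$, there are infinitely many orders $R$ in $K_{29}$ or in
$K_{49}$ with
\[
\Cl(R)\cong A\times(\Z/2\Z)^k .
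\]
It follows that every finite abelian group is the principal genus, that is, the
group of squares in the class group, of an order. Theorem~\ref{ray} gives the
same groups as ray class groups of the single field $K_{29}$. No Riemann
hypothesis is assumed. In theorem~\ref{obstruction} we show that the factor
$(\Z/2\Z)^k$ cannot be removed as long as the fields come from a finite list.
We do not solve the problem for maximal orders, and we prove no analogue for
Selmer groups of abelian varieties.

The proof needs primes $\Gp$ of norm $p=1+nc$, with $n$ prescribed, which have
two properties. The units must generate the part of order $c$ in
$\F_{\Gp}^*$, and a given unit must fail to be an $\ell$th power modulo $\Gp$,
where $\ell$ is a given prime dividing $n$. The first property can be obtained
from a lower bound sieve. The second is a Chebotarev condition in a non-abelian
field whose degree grows with $\ell$. The known level of distribution of such
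primes tends to zero, so the lower bound sieve cannot be applied to them while
the unit rank stays fixed. The main new step is to estimate from above the
primes that violate the second property. We place them in a set of relative
density $1/w$ and level of distribution $1/w$, for a certain integer $w$. In an
upper bound sieve these two factors cancel, and what remains is small enough for
every $\ell$. A separate obstacle arises at the prime dividing the degree of the
field, and it is the reason for using two fields.

Claborn \cite{Cla} showed that every abelian group is the class group of some
Dedekind domain. Perret \cite{Pe} obtained every finite abelian group from rings
of $S$-integers in global fields; there one may invert primes in order to
remove unwanted classes. Yahagi \cite{Ya} realized every finite abelian
$\ell$-group as the $\ell$-class group of a number field, and Ozaki \cite{Oz}
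did the same for $\ell$-class field towers. In a fixed degree even the
prescription of one $\ell$-rank can be hard, as the recent work of Bhargava,
Shankar, Siad and Swaminathan \cite{BSSS} on cubic fields shows. Under the
generalized Riemann hypothesis, primes of the kind we need are the subject of
Lenstra's work \cite{Le} on Artin's conjecture. The idea of replacing that
hypothesis by a sieve and a group of large rank is due to Gupta and Murty
\cite{GM}. It was refined by Heath-Brown \cite{HB} and applied to units by
Narkiewicz \cite{Na} and by Harper and Murty \cite{HM}. These papers keep
$p-1$ as free of small factors as possible, whereas we must allow arbitrary
ones.

Section~\ref{groups} describes the groups globally, and section~\ref{local}
computes the local groups for the orders that we use. Section~\ref{sieve}
produces the primes. In section~\ref{global} we assemble these results and prove
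the main theorems. Section~\ref{two} explains the factor of exponent 2 and ends
with two examples.

\section{Selmer groups, ray class groups and orders}
\label{groups}

Let $K$ be a number field with ring of integers $\OK$, unit group $E$ and ideal
class group $\Cl(K)$. For a finite abelian group $B$, let $B_\ell$ be its
$\ell$-primary part and let $r_\ell(B)=\dim_{\F_\ell}B/\ell B$.

Let $S$ be a finite set of finite primes of $K$ with product $\Gm$, and put
$W_S=\prod_{\Gp\in S}\F_{\Gp}^*$. The ray class group modulo $\Gm$ lies in an
exact sequence
\begin{equation}\label{rayseq}
E\rightarrow W_S\rightarrow \Cl_{\Gm}(K)\rightarrow\Cl(K)\rightarrow 0.
\end{equation}
By class field theory the dual of $\Cl_{\Gm}(K)$ is the Selmer group of those
classes in $H^1(K,\Q/\Z)$ that are tame at $S$ and unramified elsewhere. The
dual of $\Cl(K)$ is its subgroup of everywhere unramified classes. Dualizing
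(\ref{rayseq}) identifies the quotient with the group of characters of $W_S$
that vanish on $E$.

For an order $R\subseteq\OK$ and a rational prime $p$, define
\[
W(R,p)=(\OK\otimes\Z_p)^*/(R\otimes\Z_p)^* .
\]
This group is finite, and it is trivial unless $p$ divides $[\OK:R]$. The
analogue of (\ref{rayseq}) is
\begin{equation}\label{orderseq}
E\rightarrow\bigoplus_p W(R,p)\rightarrow\Cl(R)\rightarrow\Cl(K)\rightarrow 0
\end{equation}
(see \cite{Ne}, I.12.9 and I.12.11). A real abelian field whose conductor $f$
is a prime power with $\varphi(f)\leq 66$ has class number one, by van der
Linden \cite{vdL}. So for $K_{29}$ and $K_{49}$ the groups $\Cl_{\Gm}(K)$ and
$\Cl(R)$ are the cokernels of the first maps in these sequences.

From here to the end of section~\ref{global}, $K$ is an abelian extension of
$\Q$ of odd degree $d\geq 7$, with Galois group $G$ and conductor $f$. Then $K$
is totally real and $f$ is odd. Let $U$ be the group of units of norm 1. Since
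$-1$ has norm $-1$, we have $E=\{\pm1\}\times U$, and $U$ is free of rank $d-1$.

\begin{lemma}\label{units}
For every prime $\ell$, the map $U/U^\ell\rightarrow
K(\mu_\ell)^*/K(\mu_\ell)^{*\ell}$ is injective. If $d=7$ and $\sigma$
generates $G$, then $U^{\sigma-1}$ has index 7 in $U$.
\end{lemma}
\begin{proof}
The degree of $K(\mu_\ell)$ over $K$ is prime to $\ell$, so an element of $U$
that is an $\ell$th power in $K(\mu_\ell)$ equals $\eta^\ell$ for some
$\eta\in E$. If $\ell$ is odd then $\eta$ has norm 1, and if $\ell=2$ then one
of $\pm\eta$ has norm 1. If $d=7$, then $1+\sigma+\cdots+\sigma^6$ kills $U$.
The characteristic polynomial of $\sigma$ on $U$ is therefore the seventh
cyclotomic polynomial, whose value at 1 is 7.
\end{proof}

\section{Local computations}
\label{local}

In this section $d=7$ and $\sigma$ generates $G$. Our orders will be
intersections of orders of two kinds. The first kind is obtained by gluing two
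primes together.

\begin{lemma}\label{glue}
Let $\Gp$ be a prime of $K$ over a rational prime $p$ that splits completely.
Then
\[
R(\Gp)=\{\alpha\in\OK:\sigma\alpha\equiv\alpha \bmod\Gp\}
\]
is an order of index $p$, and $\alpha\mapsto\sigma\alpha/\alpha$ induces an
isomorphism $W(R(\Gp),p)\cong\F_{\Gp}^*$.
\end{lemma}
\begin{proof}
We have $\OK\otimes\Z_p\cong\Z_p^7$. The residue of $\sigma\alpha$ modulo $\Gp$
is the residue of $\alpha$ modulo $\sigma^{-1}\Gp$, which is a different prime.
Hence $R(\Gp)\otimes\Z_p$ consists of the tuples in which two specified
coordinates agree modulo $p$. Its unit group is the kernel of the surjection
$(\Z_p^*)^7\rightarrow\F_p^*$ given by the ratio of these coordinates.
\end{proof}

The second kind is used only in $K_{49}$.

\begin{lemma}\label{wild}
Let $K=K_{49}$ and let $R_e=\Z+7^e\OK$ with $e\geq1$. Then $W(R_e,7)$ is a
7-group and the map $U\rightarrow W(R_e,7)$ is surjective. For any given $a$,
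its kernel lies in $U^{7^a}$ when $e$ is large.
\end{lemma}
\begin{proof}
The prime 7 is totally ramified, so $O=\OK\otimes\Z_7$ is a discrete valuation
ring with residue field $\F_7$. The group $T=O^*/\Z_7^*$ is a finitely
generated $\Z_7$-module of rank 6. It is the inverse limit of its quotients
$W(R_e,7)=O^*/\Z_7^*(1+7^eO)$.

By (\ref{orderseq}), the cokernel of $U\rightarrow W(R_e,7)$ is $\Cl(R_e)$.
Let $H$ be the corresponding ring class field. It is an abelian 7-extension of
$K$, unramified outside 7, and the elements of $\Z_7^*\subset O^*$ have trivial
Artin symbol in $\Gal(H/K)$. The Galois closure of $H$ over $\Q$ is a
7-extension unramified outside 7. Its maximal abelian subextension is cyclic by
the Kronecker--Weber theorem, and a 7-group with cyclic abelianization is
cyclic. So $H$ lies in the cyclotomic $\Z_7$-extension of $\Q$, and
$\Gal(H/\Q)$ is generated by the Artin symbol of $8\in\Z_7^*$. The symbol of
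$8\in O^*$ equals the symbol over $\Q$ of its norm $8^7$, and so it generates
$\Gal(H/K)$. Since this symbol is trivial, $H=K$. This proves surjectivity.

By compactness $U\otimes\Z_7\rightarrow T$ is surjective. The source is free of
rank 6 and the target has rank 6, so the map is an isomorphism. In particular
the preimage of $T^{7^a}$ in $U$ is $U^{7^a}$. The subgroup $T^{7^a}$ is open,
so it contains the kernel of $T\rightarrow W(R_e,7)$ for large $e$.
\end{proof}

\section{Primes of a given level}
\label{sieve}

We again allow any odd $d\geq7$. Call a positive even integer $n$
{\em admissible} if $f=f_1f_2$ with $f_1\mid n$ and $\gcd(f_2,n)=1$. We say that
a prime $\Gp$ of $K$ has {\em level} $n$ and {\em cofactor} $c$ if
\begin{itemize}
\item the rational prime $p$ below $\Gp$ splits completely in $K$,
\item $p-1=nc$ with $\gcd(n,c)=1$, and
\item the index of the image of $U$ in $\F_{\Gp}^*$ is prime to $c$.
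\end{itemize}
Since $U$ is stable under $G$, these conditions depend only on $p$.

We use two published results. The first is the linear sieve (see \cite{Iw}, or
\cite{FI}, chapter 12), in the following special case. Fix an even integer $m$.
Let $\mathcal P$ be a finite set of primes and let $Y>0$. For squarefree $t$
prime to $m$, put
\[
\rho_t=\#\{p\in\mathcal P:p\equiv1\bmod t\}-Y/\varphi(t).
\]
Let $\mathcal S(\mathcal P,z)$ be the number of $p\in\mathcal P$ for which
$p-1$ has no prime factor $q<z$ with $q\nmid m$. Let $\gamma$ be Euler's
constant. By Mertens' theorem there is a $\kappa>0$ with
\[
{\rm e}^{\gamma}\prod_{q<z,\ q\nmid m}\Bigl(1-\frac1{q-1}\Bigr)\sim
\frac{\kappa}{\log z}.
\]
Let $D=z^s$, where $s$ is fixed and $2\leq s\leq3$. As $z\rightarrow\infty$ the
linear sieve gives
\begin{align}
\mathcal S(\mathcal P,z)&\geq\bigl(2\log(s-1)+o(1)\bigr)\frac{\kappa Y}{\log D}
-\sum_{t\leq D}|\rho_t|,\label{lower}\\
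\mathcal S(\mathcal P,z)&\leq\bigl(2+o(1)\bigr)\frac{\kappa Y}{\log D}
+\sum_{t\leq D}|\rho_t|.\label{upper}
\end{align}

The second is the theorem of Murty and Murty \cite{MM} (see also \cite{MP}).
Let $L/\Q$ be a finite Galois extension with group $\Gamma$. Let $C$ be a
conjugacy class that meets an abelian subgroup of index $j$ in $\Gamma$. If
$\theta<1/\max(2,j-2)$, then
\begin{equation}\label{bv}
\sum_{t}\Bigl|\#\{p\leq x:{\rm Frob}_p\in C,\ p\equiv1\bmod t\}
-\frac{\#C}{\#\Gamma}\,\frac{\li x}{\varphi(t)}\Bigr|\ll\frac{x}{(\log x)^3},
\end{equation}
where the sum is over $t\leq x^\theta$ with $L\cap\Q(\mu_t)=\Q$. For abelian
$L$ this is the Bombieri--Vinogradov theorem.

The next lemma is the counting argument used by Gupta and Murty \cite{GM}.

\begin{lemma}\label{small}
There are $O(y^{7/6})$ rational primes lying below a prime $\Gp$ for which the
image of $U$ in $\F_{\Gp}^*$ has order at most $y$.
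\end{lemma}
\begin{proof}
Fix independent units $\eta_1,\ldots,\eta_6\in U$. There are more than $y$
products $\prod\eta_i^{e_i}$ with $0\leq e_i\leq y^{1/6}$, so two of them are
congruent modulo such a $\Gp$. The prime below $\Gp$ then divides a non-zero
integer $N_{K/\Q}(\prod\eta_i^{e_i}-1)$ with $|e_i|\leq y^{1/6}$. There are
$O(y)$ of these integers. Each has absolute value at most $\exp(O(y^{1/6}))$,
and hence has $O(y^{1/6})$ prime factors.
\end{proof}

The following lemma is what balances the density of the unwanted primes against
their level of distribution.

\begin{lemma}\label{kummer}
Let $\ell$ be a prime, let $N$ be a simple $\F_\ell[G]$-submodule of
$U/U^\ell$, and let $w=\#N$. Let $F$ be a finite abelian extension of $\Q$
containing $K(\mu_\ell)$. Put $L_0=K(\mu_\ell,N^{1/\ell})$ and $L=L_0F$. Then
\[
w\geq3,\qquad L_0\cap F=K(\mu_\ell),\qquad [L:F]=w,
\]
and $\Gal(L/K(\mu_\ell))$ lies in an abelian subgroup of
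$\Gamma=\Gal(L/\Q)$ of index less than $w$.
\end{lemma}
\begin{proof}
The fields $L_0$ and $L$ are Galois over $\Q$ because $N$ is stable under $G$.
By lemma~\ref{units} and Kummer theory,
\[
V=\Gal(L_0/K(\mu_\ell))\cong\Hom(N,\mu_\ell)
\]
as modules over $\Gal(K(\mu_\ell)/\Q)$. Thus $V$ is a simple module of order
$w$. The action on $V$ is non-trivial. Indeed, if $\ell$ is odd then complex
conjugation acts as $-1$. If $\ell=2$ and the action were trivial, then the
norm, which kills $U$, would act on $N$ as multiplication by the odd number
$d$. It follows that $w\geq3$, that $V$ has no non-zero invariants, and that $V$
has no non-zero quotient with trivial action.

The field $L_0\cap F$ is abelian over $\Q$, so its group over $K(\mu_\ell)$ is
a quotient of $V$ with trivial action. Hence $L_0\cap F=K(\mu_\ell)$, and we may
identify $V$ with $\Gal(L/F)$. The quotient $\Gamma/V$ is abelian.

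Let $H$ be the centralizer of $V$ in $\Gamma$. It contains
$\Gal(L/K(\mu_\ell))$. The abelian group $\Gamma/H$ acts faithfully on $V$, and
the fixed space of any of its elements is a submodule. So $\Gamma/H$ acts
freely on the non-zero elements of $V$, and $[\Gamma:H]\leq w-1$. Finally let
$h,h'\in H$. Their commutator lies in $V$, and it depends only on the classes
of $h$ and $h'$ modulo $V$, because $V$ is central in $H$. Conjugation by
$\Gamma$ fixes these classes, so it fixes the commutator. The commutator is
therefore trivial, and $H$ is abelian.
\end{proof}

\begin{thm}\label{primes}
Let $n$ be admissible, let $\ell$ be a prime dividing $n$, let $\epsilon$ be an
element of $U$ not in $U^\ell$, and let $M$ be a positive integer. For large
$x$ there are $\gg x/(\log x)^2$ primes $p\leq x$ that lie below a prime $\Gp$
such that $\Gp$ has level $n$, its cofactor is prime to $M$, and $\epsilon$ is
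not an $\ell$th power modulo $\Gp$.
\end{thm}
\begin{proof}
Write $f=f_1f_2$ as in the definition of admissibility and put $m=n^2f_2$.
Choose $b$ with
\[
b\equiv1+n\bmod n^2,\qquad b\equiv-1\bmod f_2.
\]
Let $\mathcal P$ be the set of primes $p\leq x$ with $p\equiv b\bmod m$, and
put $X=\li(x)/\varphi(m)$. Since $b^2\equiv1\bmod f$ and $G$ has odd order,
every $p\in\mathcal P$ splits completely in $K$, and so also in $K(\mu_\ell)$.
Moreover $p-1=nc$ with $c$ prime to $m$.

Apply (\ref{lower}) with $Y=X$, $z=x^{1/6}$ and $D=x^{7/15}$, so that $s=14/5$.
The remainder is negligible by (\ref{bv}) for $\Q(\mu_m)$. Since
$\frac{30}{7}\log\frac95=2.519\ldots$, for large $x$ we have
\begin{equation}\label{all}
\mathcal S(\mathcal P,x^{1/6})\geq\frac52\cdot\frac{\kappa X}{\log x}.
\end{equation}

Let $N$ be a simple submodule of the $\F_\ell[G]$-module generated by
$\epsilon$ in $U/U^\ell$. Use the notation of lemma~\ref{kummer} with
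$F=\Q(\mu_m)$. Let $\mathcal P'$ be the set of primes in $\mathcal P$ that
split completely in $L_0$. These are the primes $p\leq x$ whose Frobenius in
$\Gamma$ is the central element that is trivial on $L_0$ and raises $\mu_m$ to
the power $b$. By the lemma this element exists and lies in an abelian subgroup
of index $j<w$, and $\#\Gamma=w\varphi(m)$. As $w\geq3$, we have
$\max(2,j-2)<w$. So (\ref{bv}) holds with $\theta=1/w$. The field $L$ is
unramified outside $m$, and hence $L\cap\Q(\mu_t)=\Q$ for all $t$ prime to $m$.

Now apply (\ref{upper}) to $\mathcal P'$ with $Y=X/w$, $D=x^{1/w}$ and $s=2$.
Since $1/(2w)\leq1/6$, we obtain
\begin{equation}\label{bad}
\mathcal S(\mathcal P',x^{1/6})\leq\mathcal S(\mathcal P',x^{1/(2w)})
\leq(2+o(1))\frac{\kappa X/w}{(\log x)/w}
=(2+o(1))\frac{\kappa X}{\log x}.
\end{equation}

By (\ref{all}) and (\ref{bad}), there are $\gg x/(\log x)^2$ primes $p$ in
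$\mathcal P$ but not in $\mathcal P'$ for which every prime factor of $c$ is at
least $x^{1/6}$. For large $x$ such a $c$ is prime to $M$. If the index of the
image of $U$ in $\F_{\Gp}^*$ has a prime factor in common with $c$, then that
image has order at most $x^{5/6}$. By lemma~\ref{small} this happens for only
$O(x^{35/36})$ primes $p$, which we discard. The primes above each remaining
$p$ have level $n$.

Suppose that $\epsilon$ were an $\ell$th power modulo every prime above such a
$p$. The same would hold for all conjugates of $\epsilon$, and so for all
elements of $N$. Then $p$ would split completely in $L_0$, which it does not.
So some prime above $p$ has all the required properties.
\end{proof}

\section{Global computations}
\label{global}

We now choose a set of primes in two parts. The first part absorbs the units,
and the second supplies the desired group.

\begin{prop}\label{assemble}
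Let $A$ be a product of non-trivial cyclic groups of prime power orders
$q_1,\ldots,q_r$, and assume that each $\lcm(2,q_i)$ is admissible. Let
$\Sigma$ be a finite set of primes containing 2, and put
\[
k_0=(d-1)(\#\Sigma-1)+\#\{i:q_i\ {\rm is\ odd}\}.
\]
Let $k\geq k_0$ and $B=A\times(\Z/2\Z)^k$. Then there are an integer $a\geq2$
and a finite set $S$ of primes of $K$, lying over distinct completely split
rational primes, such that the following hold for $W=W_S$.
\begin{enumerate}
\item If $\ell\in\Sigma$, then $U\rightarrow W_\ell$ has kernel $U^{\ell^a}$,
and its image has a complement isomorphic to $B_\ell$.
\item If $\ell\notin\Sigma$ and $\ell$ divides $d\cdot\#A$, then
$W_\ell\cong B_\ell$.
\item For every other $\ell$, the map $U\rightarrow W_\ell$ is surjective.
\end{enumerate}
One may fix all the primes of $S$ but one, and take the last over any of
$\gg x/(\log x)^2$ rational primes up to $x$.
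\end{prop}
\begin{proof}
Choose $a\geq2$ so large that, for each $\ell\in\Sigma$, the number $\ell^a$
kills $B_\ell$ and $\lcm(2,\ell^a)$ is admissible. We select primes one at a
time from theorem~\ref{primes}, each over a new rational prime. At each step we
require the cofactor to be prime to $d\cdot\#A$, to the primes in $\Sigma$, and
to all earlier cofactors.

First, for each $\ell\in\Sigma$ we select a set $S_\ell$ of $d-1$ primes of
level $\lcm(2,\ell^a)$. As long as fewer than $d-1$ have been selected, some
$\epsilon\in U$ outside $U^\ell$ is an $\ell$th power modulo all of them. We
take the next prime so that $\epsilon$ is not an $\ell$th power modulo it. The
kernel of the reduction map loses one dimension at each step, and at the end
\begin{equation}\label{basis}
U/U^\ell\cong\prod_{\Gp\in S_\ell}\F_{\Gp}^*/\F_{\Gp}^{*\ell}.
\end{equation}
Hence $U$ maps onto $P_\ell=\prod_{\Gp\in S_\ell}(\F_{\Gp}^*)_\ell
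\cong(\Z/\ell^a\Z)^{d-1}$, with kernel $U^{\ell^a}$.

Next we select one prime of level $\lcm(2,q_i)$ for each $i$, and then $k-k_0$
primes of level 2. For these we apply theorem~\ref{primes} with $\ell=2$ and
any $\epsilon$. Let $S$ consist of all the selected primes.

Let $\ell\in\Sigma$. It divides no cofactor, so $W_\ell$ is determined by the
levels, and $W_\ell\cong P_\ell\times B_\ell$. For $\ell=2$ this uses the
definition of $k_0$, since each prime selected on behalf of an odd prime
contributes one factor $\Z/2\Z$. The group $W_\ell$ is killed by $\ell^a$, and
$U/U^{\ell^a}\rightarrow P_\ell$ is an isomorphism. So the image of $U$ is the
graph of a homomorphism $P_\ell\rightarrow B_\ell$. This proves the first
statement.

A prime $\ell$ as in the second statement also divides no cofactor. It divides
a level only through the $q_i$, and so $W_\ell\cong A_\ell=B_\ell$. Any other
$\ell$ divides no level and at most one cofactor. Then $W_\ell$ is trivial or
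is the $\ell$-primary part of a single $\F_{\Gp}^*$, and $U$ maps onto it by the
definition of level. The last assertion is the count in theorem~\ref{primes},
applied at the final step.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a finite abelian group. Let $K=K_{29}$ if $A$ has a direct factor of
order 7, and let $K=K_{49}$ otherwise. For every sufficiently large $k$ there
are infinitely many orders $R$ in $K$ with
\[
\Cl(R)\cong A\times(\Z/2\Z)^k .
\]
For large $x$, the number of them with $[\OK:R]\leq x$ is $\gg x/(\log x)^2$.
\end{thm}
\begin{proof}
Suppose first that $A=A'\times\Z/7\Z$ and $K=K_{29}$. Every positive even
integer is admissible, because the conductor is prime. Apply
proposition~\ref{assemble} to $A'$, with $\Sigma$ the set of primes dividing
$14\cdot\#A'$, and put $R=\bigcap_{\Gp\in S}R(\Gp)$. The primes of $S$ have
distinct residue characteristics, so (\ref{orderseq}) and lemma~\ref{glue} show
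that $\Cl(R)$ is the quotient of $W$ by the image of $U^{\sigma-1}$.

By lemma~\ref{units}, the group $U^{\sigma-1}$ has index 7 in $U$. For
$\ell\neq7$ it therefore has the same image in $W_\ell$ as $U$, and
$\Cl(R)_\ell\cong B_\ell$. For $\ell=7$, the first statement of the proposition
gives
\[
\Cl(R)_7\cong U/(U^{\sigma-1}U^{7^a})\times B_7\cong\Z/7\Z\times A'_7.
\]
Thus $\Cl(R)\cong A\times(\Z/2\Z)^k$.

Now suppose that $A$ has no direct factor of order 7 and $K=K_{49}$. Any $q_i$
divisible by 7 is then divisible by 49, so each $\lcm(2,q_i)$ is admissible.
Apply the proposition to $A$, with $\Sigma$ the set of primes other than 7 that
divide $2\cdot\#A$. By lemma~\ref{wild} we can choose $e$ so that the kernel
$U_e$ of $U\rightarrow W(R_e,7)$ lies in $U^{\#A_7}$. Put
\[
R=R_e\cap\bigcap_{\Gp\in S}R(\Gp).
\]
Then $\Cl(R)$ is the cokernel of $U\rightarrow W(R_e,7)\times W$, where the map
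to $W$ is $\sigma-1$ followed by reduction. Since $W(R_e,7)$ is a 7-group, we
get $\Cl(R)_\ell\cong B_\ell$ for $\ell\neq7$ as before. Since $U$ maps onto
$W(R_e,7)$, the group $\Cl(R)_7$ is the quotient of $W_7$ by the image of
$U_e$. By the second statement of the proposition $W_7\cong A_7$, so that image
is trivial. Again $\Cl(R)\cong A\times(\Z/2\Z)^k$.

In both cases, let the last prime of $S$ vary. The index of $R$ is a fixed
multiple of its norm, and the count follows.
\end{proof}

The two fields complement each other. In $K_{29}$ the construction always
produces one extra factor $\Z/7\Z$. In $K_{49}$ the order $R_e$ removes that
factor, but a completely split prime congruent to 1 modulo 7 is congruent to 1
modulo 49, so the construction cannot produce a factor of order exactly 7. For
ray class groups the operator $\sigma-1$ does not appear, and one field is
enough.

\begin{thm}\label{ray}
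Let $K$ be an abelian field of odd degree at least 7 and squarefree conductor,
and let $A$ be a finite abelian group. For every sufficiently large $k$ there
are infinitely many squarefree ideals $\Gm$ of $\OK$ with
\[
\ker\bigl(\Cl_{\Gm}(K)\rightarrow\Cl(K)\bigr)\cong A\times(\Z/2\Z)^k .
\]
In particular, for large $k$ the group $A\times(\Z/2\Z)^k$ is a ray class group
of $K_{29}$.
\end{thm}
\begin{proof}
Every positive even integer is admissible. Let $\Sigma$ be the set of primes
dividing $2d\cdot\#A$, let $k\geq k_0$, and take the set $S$ constructed in
proposition~\ref{assemble} with $k+1$ in place of $k$. The quotient
$\overline W$ of $W$ by the image of $U$ is isomorphic to
$A\times(\Z/2\Z)^{k+1}$. By (\ref{rayseq}), the kernel in question is the
quotient of $\overline W$ by the image of $-1$.

Suppose that $-1$ is a square in $\overline W$. Then for some $\epsilon\in U$,
the unit $-\epsilon$ is a square modulo every prime of $S$. The primes of $S_2$
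have norm congruent to 1 modulo 4, so $\epsilon$ is a square modulo each of
them, and $\epsilon\in U^2$ by (\ref{basis}). Hence $-1$ is a square modulo
every prime of $S$. This is false, because $S$ contains a prime of level 2.

So $-1$ is an element of order 2 in $\overline W$ that is not a square. Some
homomorphism $\overline W\rightarrow\Z/2\Z$ is non-trivial on it, and it
therefore generates a direct factor. The quotient by that factor is isomorphic
to $A\times(\Z/2\Z)^k$.
\end{proof}

\section{The 2-part}
\label{two}

\subsection{A lower bound for the 2-rank}

Each prime in our construction contributed a group of even order. This is not
an accident of the orders we chose. In this subsection $K$ is an arbitrary
number field.

\begin{thm}\label{obstruction}
Let $K$ have degree $d$, and let $\ell>d$ be an odd prime such that no odd prime
up to $d$ divides $\ell-1$. Then every order $R$ in $K$ satisfies
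\[
r_\ell(\Cl(R))\leq r_\ell(\Cl(K))+d\,\bigl(r_2(\Cl(R))+d+3\bigr).
\]
Consequently, for any finite set of number fields, there is a finite abelian
group that is not the class group of an order in any of them.
\end{thm}
\begin{proof}
Let $W=\bigoplus_pW(R,p)$. The structure of local unit groups gives
$r_\ell(W(R,p))\leq d$ for $p\neq\ell$, and $r_\ell(W(R,\ell))\leq2d$.

Let $p\neq2,\ell$. The prime-to-$p$ part of $\#W(R,p)$ is
\[
\prod_{\Gp}(p^{f_{\Gp}}-1)\Big/\prod_{\mathfrak q}(p^{f_{\mathfrak q}}-1),
\]
where $\Gp$ and $\mathfrak q$ run over the maximal ideals above $p$ in $\OK$
and in $R$, with residue degrees $f_{\Gp}$ and $f_{\mathfrak q}$. Choose one
$\Gp$ above each $\mathfrak q$. These are distinct, and $f_{\mathfrak q}$
divides $f_{\Gp}$. So the quotient is a product of values $\Phi_j(p)$ of
cyclotomic polynomials with $j\leq d$. Suppose that $\ell$ divides one of these
values. Since $\ell>j$, the order of $p$ modulo $\ell$ is $j$, and so $j$
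divides $\ell-1$. By hypothesis $j$ is then a power of 2, and $\Phi_j(p)$ is
even. Thus $W(R,p)$ has even order whenever its order is divisible by $\ell$.

At most $r_2(W)$ of the groups $W(R,p)$ have even order. Adding the
contributions of $p=2$ and $p=\ell$, we find
$r_\ell(W)\leq d\,r_2(W)+3d$. The group $E$ can be generated by $d$ elements,
so (\ref{orderseq}) gives
\[
r_2(W)\leq r_2(\Cl(R))+d,\qquad
r_\ell(\Cl(R))\leq r_\ell(\Cl(K))+r_\ell(W).
\]
The inequality follows. For the last statement, Dirichlet's theorem gives one
$\ell$ that is suitable for all fields in the set, and we take
$(\Z/\ell\Z)^r$ with $r$ large.
\end{proof}

The theorem also shows what it would take to remove the factor $(\Z/2\Z)^k$ by
using more fields. Fix $d$ and $\ell$ as above, and suppose that every group
$(\Z/\ell\Z)^r$ is the class group of an order. If the degrees of these orders
are at most $d$, then the $\ell$-rank of class groups is unbounded in some fixed
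degree less than $\ell$. This is an open case of conjecture 1.1 in \cite{GL}.
Otherwise there is a field of degree greater than $d$ whose entire class group
is killed by $\ell$, and we know of no way to produce such fields for every $d$.

\subsection{Examples}

\noindent
Example I: {\em Every finite abelian group is a principal genus}

\medskip

Let $A=\prod\Z/n_i\Z$. Apply theorem~\ref{main} to $\prod\Z/2n_i\Z$. Squaring
kills the factor $(\Z/2\Z)^k$, so we obtain infinitely many orders $R$ of
degree 7 with $\Cl(R)^2\cong A$. Applying the theorem to $A$ itself shows that
every abelian group of odd order is the odd part of the class group of such an
order. Both statements specify the group at every prime, including the primes
that do not divide $\#A$.

\bigskip
\noindent
Example II: {\em The size of $k$}

\medskip

Let $A=(\Z/17\Z)^r$ with $r\geq1$. The proof of theorem~\ref{main} uses
$K_{49}$ and $\Sigma=\{2,17\}$, so $A\times(\Z/2\Z)^k$ is the class group of an
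order in $K_{49}$ for every $k\geq r+6$. On the other hand,
theorem~\ref{obstruction} applies with $d=7$ and $\ell=17$, and shows that no
such order exists when $k<r/7-10$. So the least possible $k$ grows linearly
with $r$, and for $r>70$ the group $A$ itself is not the class group of any
order in $K_{29}$ or $K_{49}$.

\begin{thebibliography}{99}

\bibitem{BSSS} M. Bhargava, A. Shankar, A. Siad and A. Swaminathan, The
existence of infinitely many cubic fields with class group of exact 2-rank 1,
arXiv:2602.06894.

\bibitem{Cla} L. Claborn, Every abelian group is a class group, {\em Pacific J.
Math.} {\bf 18} (1966), 219--222.

\bibitem{FI} J. Friedlander and H. Iwaniec, {\em Opera de Cribro}, Amer. Math.
Soc. Colloq. Publ. {\bf 57}, 2010.

\bibitem{GL} J. Gillibert and A. Levin, A geometric approach to large class
groups: a survey, arXiv:1803.05800.

\bibitem{GM} R. Gupta and M. R. Murty, A remark on Artin's conjecture,
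{\em Invent. Math.} {\bf 78} (1984), 127--130.

\bibitem{HM} M. Harper and M. R. Murty, Euclidean rings of algebraic integers,
{\em Canad. J. Math.} {\bf 56} (2004), 71--76.

\bibitem{HB} D. R. Heath-Brown, Artin's conjecture for primitive roots,
{\em Quart. J. Math. Oxford} {\bf 37} (1986), 27--38.

\bibitem{Iw} H. Iwaniec, Rosser's sieve, {\em Acta Arith.} {\bf 36} (1980),
171--202.

\bibitem{Le} H. W. Lenstra, Jr., On Artin's conjecture and Euclid's algorithm
in global fields, {\em Invent. Math.} {\bf 42} (1977), 201--224.

\bibitem{vdL} F. J. van der Linden, Class number computations of real abelian
number fields, {\em Math. Comp.} {\bf 39} (1982), 693--707.

\bibitem{MM} M. R. Murty and V. K. Murty, A variant of the
Bombieri--Vinogradov theorem, in {\em Number Theory (Montreal, 1985)}, CMS
Conf. Proc. {\bf 7} (1987), 243--272.

\bibitem{MP} M. R. Murty and K. L. Petersen, A Bombieri--Vinogradov theorem for
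all number fields, {\em Trans. Amer. Math. Soc.} {\bf 365} (2013), 4987--5032.

\bibitem{Na} W. Narkiewicz, Units in residue classes, {\em Arch. Math.}
{\bf 51} (1988), 238--241.

\bibitem{Ne} J. Neukirch, {\em Algebraic Number Theory}, Springer, 1999.

\bibitem{Oz} M. Ozaki, Construction of maximal unramified $p$-extensions with
prescribed Galois groups, {\em Invent. Math.} {\bf 183} (2011), 649--680.

\bibitem{Pe} M. Perret, On the ideal class group problem for global fields,
{\em J. Number Theory} {\bf 77} (1999), 27--35.

\bibitem{Sc} E. F. Schaefer, Class groups and Selmer groups, {\em J. Number
Theory} {\bf 56} (1996), 79--114.

\bibitem{Ya} O. Yahagi, Construction of number fields with prescribed $l$-class
groups, {\em Tokyo J. Math.} {\bf 1} (1978), 275--283.

\end{thebibliography}

\end{document}
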